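\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cg}{\mathcal G}
\newcommand{\cc}{\mathcal C}
\newcommand{\cx}{\mathcal X}
\newcommand{\ct}{\mathcal T}
\newcommand{\ca}{\mathcal A}
\def\e{{\rm e}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\title{The exponential rate of the extinction time\\ of the contact process on Scale-Free Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_{\cg_n}$ be the extinction time of the contact process on supercritical scale-free percolation in a $d$-dimensional box of volume $n$, with spatial decay exponent $\alpha>d$ and degree tail exponent $\gamma>1$. We prove that $n^{-1}\log\tau_{\cg_n}$ converges to a constant, for every infection rate. This holds in the whole supercritical phase if $d\ge2$, and for $\min(\alpha,\gamma)\ne2$ if $d=1$. The constant is positive at all infection rates when $\alpha<2d$ or $\gamma\le\max(2,d)$. This removes the logarithmic correction from a theorem of Barnier, Hoscheit, Salvi and Vergu, and extends it to graphs that are not small worlds. When $\alpha>2d$ and $\gamma>\max(2,d)$, the constant vanishes at small infection rates. The main tool is a superadditivity inequality for extinction times which needs no lower bound on the infection rate.
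\end{abstract}

\section{Introduction}

\paragraph{The contact process.}
In the contact process on a graph $G$, infected vertices recover at rate $1$ and transmit the infection along each edge at rate $\lambda>0$. For finite $G$, let $\tau_G$ be the time at which the infection disappears when all vertices are infected initially. On boxes of $\Z^d$, for $\lambda$ above the critical value $\lambda_c(\Z^d)$, the ratio of $\log\tau_G$ to the volume has a positive limit \cite{DS88,Mou99}. Schapira and Valesin \cite{SV21} obtained such an exponential rate on several percolation clusters, under the assumption $\lambda>\lambda_c(\Z)$.

\paragraph{Scale-free random graphs.}
A vertex of degree $k$ keeps the infection for a time exponential in $k$ \cite{BBCS05}. Heavy-tailed degrees can therefore sustain the process at arbitrarily small $\lambda$. For the configuration model with power-law degrees this was shown in \cite{CD09}, and the extinction time is exponential in the number of vertices \cite{MMVY16}.

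\paragraph{Spatial random graphs.}
Exponential lower bounds for all $\lambda>0$ are also known for hyperbolic random graphs \cite{LMSV21} and for a class of geometric graphs \cite{GG22}, in both cases with degrees of infinite variance. On infinite graphs, a vanishing percolation threshold forces $\lambda_c=0$ \cite{JLM26}. Geometry can also keep the large degrees too far apart to cooperate: there is a subcritical phase on random geometric graphs \cite{MS16} and on various one-dimensional networks \cite{JLM25}.

\paragraph{Scale-free percolation.}
We work with the continuum version \cite{DW19} of Scale-Free Percolation (SFP) \cite{DHH13}. The vertices of this graph $\cg$ are the points of a Poisson process of unit intensity in $\R^d$. They carry independent weights with $\P(W_x\ge w)=w^{-(\tau-1)}$ for $w\ge1$. Given these, edges are present independently with probabilities
\[
p_{x,y}=1-\exp\big(-\rho\,W_xW_y\|x-y\|^{-\alpha}\big).
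\]
The degree tail has exponent $\gamma=\alpha(\tau-1)/d$. We write $\rho_c$ for the percolation threshold and $\cg_n$ for the subgraph induced on $[0,n^{1/d})^d$.

The closest earlier result is due to Barnier, Hoscheit, Salvi and Vergu \cite[Theorem 1.1]{BHSV25}. For $\alpha>d$, $\rho>\rho_c$ and any $\lambda>0$, they show that with high probability (w.h.p.)
\begin{equation}\label{eq:old}
\log\tau_{\cg_n}\ge
\begin{cases}
cn&\text{if }\gamma\in(1,2),\\
cn(\log n)^{-A}&\text{if }\gamma>2,\ \alpha<2d\text{ and }A>2\gamma/(2-\alpha/d).
\end{cases}
\end{equation}
They leave open whether the logarithmic factor is really there. We know of no later improvement.

\subsection{Our contribution}

We determine the first-order behaviour of $\log\tau_{\cg_n}$.

\begin{thm}\label{main}
Let $d\ge1$, $\alpha>d$, $\gamma>1$ and $\rho>\rho_c$. If $d=1$, assume that $\min(\alpha,\gamma)\ne2$.
\begin{enumerate}[label=(\roman*)]
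\item For every $\lambda>0$ there is a deterministic $\Lambda(\lambda)\in[0,\infty)$ such that
\[
\frac1n\log\tau_{\cg_n}\longrightarrow\Lambda(\lambda)\quad\text{in probability.}
\]
If $\Lambda(\lambda)>0$, then $\tau_{\cg_n}/\E[\tau_{\cg_n}\mid\cg_n]$ converges in law to an exponential variable of mean one.
\item If $\alpha<2d$ or $\gamma\le\max(2,d)$, then $\Lambda(\lambda)>0$ for every $\lambda>0$.
\item If $\alpha>2d$ and $\gamma>\max(2,d)$, then $\Lambda(\lambda)=0$ for all sufficiently small $\lambda$, while $\Lambda(\lambda)>0$ for $\lambda>\lambda_c(\Z)$.
\end{enumerate}
\end{thm}

In both regimes of \eqref{eq:old} we thus have $\tau_{\cg_n}=\e^{(\Lambda+o(1))n}$ with $\Lambda>0$. Part (ii) also covers $\alpha>2d$ with $2<\gamma\le d$, where graph distances are at least linear in Euclidean distances \cite[Theorem 3.6]{DW19}. For $\alpha\ne2d$, part (iii) shows that the condition in (ii) is necessary and sufficient.

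\begin{rem}
Two boundary cases are not settled here. If $d\ge2$, $\alpha=2d$ and $\gamma>d$, the rate exists, but we do not decide whether it is positive for small $\lambda$. If $d=1$ and $\min(\alpha,\gamma)=2$, we make no claim. For $d=1$ and $\min(\alpha,\gamma)>2$ there is no supercritical phase \cite[Theorem 3.2]{DW19}.
\end{rem}

\subsection{Techniques and outline of the paper}

As in \cite{Mou99,SV21}, the limit comes from superadditivity. The inequality used in \cite{SV21} needs $\lambda>\lambda_c(\Z)$. In Section \ref{sec:prelim} we prove one that holds for all $\lambda$, and whose error per subgraph does not depend on the number of subgraphs. It combines a comparison with oriented percolation, as in \cite{MMVY16,BHSV25}, with a pivotality estimate in the spirit of \cite{AKN87}.

In Section \ref{sec:i} we turn this inequality into a finite-size criterion and prove part (i). The construction in \cite{BHSV25} requires every cube of a partition to be good, which forces cubes of polylogarithmic size. Our cubes have a fixed size, and a small fraction of them may be bad. We also need the law of large numbers for the largest component. For $\alpha<2d$ or $\gamma<2$, results of this kind are in \cite{JKM24}. We prove it for all our parameters by the method of \cite{GM90}, with heavy vertices as seeds, much as large balls are used in \cite{DT22}.

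In Section \ref{sec:ii} we verify the criterion with one star per cube, which gives part (ii). Section \ref{sec:iii} derives part (iii) from the linear growth of greedy lattice animals \cite{Mar02}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of Scale-Free Percolation}

The hypotheses of Theorem \ref{main} are in force throughout. Thus either $d\ge2$, or we are in the long-range regime
\begin{equation}\tag{LR}\label{LR}
\alpha<2d\quad\text{or}\quad\gamma<2 .
\end{equation}
Let $\nu$ be the intensity measure of the weighted vertices, $\cg(Q)$ the subgraph induced on a cube $Q$, and $\cc_n$ the largest component of $\cg_n$. Let $\theta=\theta(\rho)>0$ be the Palm probability that the component $\cc(0)$ of the origin is infinite. Constants $c,C>0$ may depend on the model parameters and on $\lambda$, and may change from line to line. For random quantities, $o(n)$ is meant in probability. We use the FKG inequality for SFP (see \cite[Section 2.1]{BHSV25}) and the following standard facts.

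\begin{enumerate}[label=(F\arabic*)]
\item The typical degree has finite mean \cite[Theorem 3.1]{DW19}. By the ergodic theorem, the numbers of vertices and of edges of $\cg_n$, divided by $n$, are uniformly integrable, and any set of $o(n)$ vertices meets $o(n)$ edges. For fixed $k$, the components of $\cg_n$ of size at least $k$ contain $n\P_0(|\cc(0)|\ge k)+o(n)$ vertices.

\item The function $\theta$ is left-continuous on $(\rho_c,\infty)$. This follows as in \cite{BK84} from the uniqueness of the infinite component \cite{DW19,CL24}. In the monotone coupling, a vertex that percolates at $\rho$ has a finite path to the infinite component at a fixed $\rho_1\in(\rho_c,\rho)$, and a.s.\ this path is present slightly below $\rho$.

\item The model with intensity $t\nu$ and parameter $\rho$ is a dilation of the model with intensity $\nu$ and parameter $\rho t^{\alpha/d}$.

\item A Poisson process of intensity in $[1/2,1]$ on a cube $Q$ of side $L$ is w.h.p.\ \emph{regular} as $L\to\infty$. By this we mean three things, for a constant $c=c(d)$. It has at most $2L^d$ points. Each ball centred in $Q$ with radius $r\in[(\log L)^2,L]$ contains at least $cr^d$ of them. For each set $U$ of points, the part of $Q$ within distance $1$ of $U$ has volume at least $c|U|^2/L^d$. For the last property, apply Cauchy--Schwarz to the point counts in cells of diameter at most $1$.

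\item Given a threshold, call vertices of smaller weight \emph{light} and the others \emph{heavy}. The light graph in $Q$ has the law of $\cg(Q)$ conditioned to have no heavy vertex. If $Q$ contains $B$ heavy vertices on average, an event is therefore at most $\e^B$ times more likely for the light graph than for $\cg(Q)$. Given the light graph, the heavy vertices, marked with their sets of light neighbours, form a Poisson process.

\item Let $d\ge2$ and $\delta>0$. There are $\varepsilon>0$ and $C$ with the following property. Suppose that each site of $\Z^d$ is good with probability at least $1-\varepsilon$, and that sets of sites at $\ell^\infty$-distance at least $3$ are independent. Then w.h.p.\ $\{1,\dots,N\}^d$ contains a set $\ca$ of at least $(1-\delta)N^d$ sites, any two of which are joined in the box by a path of at most $CN$ good sites. Moreover, from each site of this path, good paths in the box of length at most $r$ reach at least $r^d/C$ sites, for all $r\in[N^{1/8},N^{1/2}]$.

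By \cite{LSS97} it is enough to check this for Bernoulli bond percolation with parameter close to $1$. There, w.h.p., the infinite cluster has density at least $1-\delta/2$ in every subcube of side at least $N^{1/10}$ \cite{DP96}, and two of its sites in the box at distance $r$ have chemical distance at most $C(r+N^{1/10})$ \cite{AP96}. Let $\ca$ consist of its sites at distance at least $N^{2/3}$ from the boundary, and concatenate geodesics of length $O(N^{1/10})$ along straight segments.
\end{enumerate}

\subsection{The contact process on chains of subgraphs}

In this subsection graphs are finite and deterministic. We put $X(G)=\log\E\tau_G\ge0$, with $X(\emptyset)=0$. We use the graphical construction by recovery marks and arrows. Let $g_s(u,v)$ be the probability of an infection path from $(u,0)$ to $(v,s)$. It is symmetric in $u,v$, it increases with the graph, and $g_{s+t}(u,w)\ge g_s(u,v)g_t(v,w)$. Put $\kappa=2-\log(1-\e^{-\lambda})$. In one unit of time, the infection crosses a given edge, or stays in place, with probability at least $\e^{-\kappa}$. Hence
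\begin{equation}\label{eq:path}
g_D(u,v)\ge\e^{-\kappa D}\quad\text{for every integer }D\ge\operatorname{dist}(u,v).
\end{equation}
We also recall from \cite[Lemma 4.5]{MMVY16} that
\begin{equation}\label{eq:early}
\P(\tau_G\le t)\le t\,\e^{-X(G)}.
\end{equation}

The following upper bound compares the contact process with a reversible process in which only leaves recover. On trees, that process is the uniform model of \cite{Puh99}.

\begin{lem}\label{lem:upper}
For $G=(V,E)$ we have $\E\tau_G\le\sum_{v\in V}\sum_{T\ni v}\lambda^{|T|-1}\le|V|(1+\lambda)^{|E|}$. Here $T$ ranges over the subtrees of $G$ and $|T|$ is the number of vertices.
\end{lem}

\begin{proof}
Define subtrees $T_t$, starting from $T_0=\{v\}$. An arrow from a vertex of $T_t$ to a vertex outside it adds that edge. A recovery mark at a leaf other than $v$ deletes the leaf. A recovery mark at $v$ empties $T_t$ if $T_t=\{v\}$. All other marks are ignored. Then $T_t$ contains the contact process started from $v$.

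With an extra transition from $\emptyset$ to $\{v\}$ at rate $1$, this chain is reversible for the weights $1$ at $\emptyset$ and $\lambda^{|T|-1}$ at $T$. The mean length of an excursion from $\emptyset$ is therefore $\sum_{T\ni v}\lambda^{|T|-1}$. Sum over $v$, using additivity.
\end{proof}

\begin{lem}\label{lem:star}
There are $c_*>0$ and $k_0$ such that the following holds for every star $H\subset G$ with centre $z$ and $k\ge k_0$ leaves.
\begin{enumerate}[label=(\alph*)]
\item $X(H)\ge3c_*k$.
\item $g_t(z,z)\ge k^{-3}$ in $H$, for all $t\le\e^{2c_*k}$.
\item If $\operatorname{dist}(z,y)\le c_*k/\kappa-1$, the process started from $z$ infects $y$ by time $\e^{2c_*k}$ with probability at least $k^{-4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the usual star estimate, see \cite[Lemma 3.1]{MVY13}. Part (b) is clear for $t\le2$. For larger $t$, \eqref{eq:early} gives $u,v\in H$ with $g_{t-2}(u,v)\ge\frac12(k+1)^{-2}$, and we apply \eqref{eq:path} at both ends.

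For (c), let $D=\lfloor c_*k/\kappa\rfloor$ and $t=\e^{2c_*k}$. At each multiple of $D$ at which $H$ contains an infected vertex, there is a conditional probability at least $\e^{-c_*k}$ that $y$ is infected $D$ units later. By (b), the required probability is at least $k^{-3}-\exp(-\e^{-c_*k}\lfloor t/D\rfloor)\ge k^{-4}$.
\end{proof}

\begin{defi}
A vertex set $U$ is \emph{$b$-linked} in a graph $K$ if there is $s\in[1,\e^b]$ such that $g_s(u,v)\ge\e^{-b}$ in $K$ for all $u,v\in U$.
\end{defi}

By \eqref{eq:path}, a set with mutual distances at most an integer $D\ge1$ is $\kappa D$-linked. Moreover, for $b\ge1$,
\begin{equation}\label{eq:union}
\text{the union of two intersecting $b$-linked sets is $4b$-linked.}
\end{equation}
Indeed, let $s,s'$ be the two times. Any two vertices of the union can be connected through a common vertex in four stages, two of duration $s$ and two of duration $s'$.

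Let $H$ be a subgraph of $K$. We say that $(H,K)$ \emph{couples on} $[s,t]$ if, for any two infection paths $\pi,\pi'$ in $H$ defined on $[s,t]$, there is an infection path in $K$ from $(\pi(s),s)$ to $(\pi'(t),t)$.

\begin{lem}\label{lem:couple}
Let $b\ge b_0(\lambda)$. Suppose that $K$ has at most $\e^b$ vertices and that $V(H)$ is $b$-linked in $K$. Then $(H,K)$ fails to couple on $[0,t]$ with probability at most $\exp(-\lfloor t\e^{-12b}\rfloor)$.
\end{lem}

\begin{proof}
Coupling on a subinterval implies coupling on the whole interval, and disjoint intervals are independent. So it suffices to bound the failure probability by $1/\e$ for $t=Js\le\e^{12b}$, where $s$ is the linking time and $J=\lceil\e^{10b}\rceil$.

Fix $x,y\in V(H)$. Let $f$ be the indicator of an infection path in $K$ from $(x,0)$ to $(y,t)$. Let $F$ be the event that $f=0$ although $H$ contains two infection paths on $[0,t]$, one starting at $x$ and one ending at $y$.

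For $j\le J$, let $f_j$ be the conditional expectation of $f$ given the marks outside the slot $[(j-1)s,js]$. On $F$, these marks provide a path from $(x,0)$ to $H$ at the start of the slot, and a path from $H$ at its end to $(y,t)$. Thus $f_j\ge\e^{-b}$ on $F$, and
\[
\P(F)\le\e^b\,\E[f_j(1-f)]=\e^b\,\E[f_j(1-f_j)].
\]
Let $\mu$ be the intensity of the marks on $K\times[0,t]$, and $D_af$ the change in $f$ when a mark $a$ is added. The quantity $f_j(1-f_j)$ is the conditional variance of $f$. By the Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP17}, its mean is at most the integral of $\E|D_af|$ over the slot.

Now $D_af\ge0$ for arrows and $D_af\le0$ for recovery marks. Summing over $j$ and using the Mecke formula and Cauchy--Schwarz, we get
\[
J\,\P(F)\le\e^b\int\E|D_af|\,\mu(da)=\e^b\operatorname{Cov}(f,\#\text{arrows}-\#\text{recoveries})\le\e^b\sqrt{|\mu|}.
\]
The total mass $|\mu|$ is at most $(1+\lambda)J\e^{3b}$. A union bound over $x,y$ shows that coupling fails with probability at most $((1+\lambda)\e^{9b}/J)^{1/2}\le1/\e$.
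\end{proof}

\begin{prop}\label{prop:glue}
Let $b\ge b_0(\lambda)$ and $m\ge2$. Let $H_1,\dots,H_m$ be vertex-disjoint subgraphs of $G$ with $X(H_i)\ge20b$. For $i<m$, let $K_i\supset H_i\cup H_{i+1}$ be a subgraph of $G$ with at most $\e^b$ vertices, in which $V(H_i\cup H_{i+1})$ is $b$-linked. Assume that each $K_i$ shares vertices with $K_j$ for at most $\e^b$ indices $j$. Then
\[
X(G)\ge\sum_{i=1}^m\big(X(H_i)-20b\big).
\]
\end{prop}

\begin{proof}
Put $h=\e^{17b}$ and $p_i=2h\e^{-X(H_i)}$. By the hypothesis and Lemma \ref{lem:upper}, $\exp(-\e^{3b})\le p_i\le2\e^{-3b}$. For $1\le i\le m$ and $k\ge0$, call the cell $(i,k)$ \emph{open} if
\begin{enumerate}[label=(\arabic*)]
\item $H_i$ contains an infection path on $[kh,(k+2)h]$, and
\item $(H_l\cup H_{l+1},K_l)$ couples on $[kh,(k+1)h]$ for each $l\in\{i-1,i\}\cap[1,m-1]$.
\end{enumerate}
Condition (1) fails with probability at most $p_i$, by \eqref{eq:early}. Condition (2) fails with probability at most $q=2\exp(-\lfloor\e^{5b}\rfloor)$.

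Consider a sequence of open cells $(i_0,0),(i_1,1),\dots,(i_k,k)$ with $|i_{j+1}-i_j|\le1$. By induction using (2), the path given by (1) in the cell $(i_j,j)$ is infected at time $(j+1)h$. Hence $\tau_G>(k+2)h$.

\emph{Probability of a set of closed cells.} Let $Z'$ be a finite set of cells, no two of them vertically adjacent. We claim that
\begin{equation}\label{eq:closed}
\P(\text{all cells of $Z'$ are closed})\le\prod_{(i,k)\in Z'}2p_i .
\end{equation}
The cell $(i,k)$ depends on the marks in $(K_{i-1}\cup K_i)\times(kh,(k+2)h)$. This region overlaps those of at most $12\e^b$ cells. Among the cells of $Z'$ violating (2), take a maximal family $Y$ with disjoint regions. Every cell of $Z'$ that overlaps no member of $Y$ must then violate (1). For fixed $Y$, all these violations are independent, because the $H_i$ are disjoint. Since $q\le(\min_ip_i)^{12\e^b}$, their joint probability is at most $\prod_{Z'}p_i$. Summing over $Y\subset Z'$ gives \eqref{eq:closed}.

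\emph{Contours.} Suppose that $\tau_G\le Nh$ for an integer $N\ge2$. View cells as unit squares in a strip of width $m$. Let $\mathcal W$ consist of all cells in negative rows and all endpoints of sequences as above. It has no cell in row $N-2$ or higher. Its boundary therefore contains a self-avoiding lattice path from the left side of the strip to the right side, with $\mathcal W$ on its right and the complement on its left. There are at most $N3^\ell$ possible such paths of length $\ell$.

The cell above each rightward step is closed. For each pair of consecutive vertical steps, the upper of the two cells on the side of the complement is closed too. Let $Z$ be the set of these cells. It is determined by the path and meets every column. There are at most $|Z|$ rightward steps and fewer leftward steps, hence at most $2|Z|$ maximal vertical runs. There are at most $2|Z|$ pairs of consecutive vertical steps. Thus $\ell\le6|Z|$.

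Obtain $Z'$ from $Z$ by keeping, in each column, the cells of the more frequent row parity. Then $Z'$ meets every column and $|Z'|\ge\ell/12$. By \eqref{eq:closed}, for large $b$,
\[
\P(\tau_G\le Nh)\le N\prod_{i=1}^m(2p_i)\sum_{\ell\ge1}3^\ell(4\e^{-3b})^{(\ell/12-m)_+}\le3^{12m+1}N\prod_{i=1}^m(2p_i)\le\frac N\Pi,
\]
where $\Pi=\prod_i\e^{X(H_i)-18b}$. Taking $N=\lfloor\Pi/2\rfloor$ gives $\E\tau_G\ge Nh/2\ge\Pi$.
\end{proof}

\section{Proof of Theorem \ref{main}, part (i): existence of the rate}\label{sec:i}

\subsection{Strategy of the proof}

We deduce part (i) from three statements, whose proofs occupy the rest of the section.

\begin{lem}\label{lem:giant}
We have $|\cc_n|=\theta n+o(n)$, and the second largest component of $\cg_n$ has size $o(n)$.
\end{lem}

\begin{lem}\label{lem:dist}
The diameter of $\cc_n$ is $o(n)$. Under \eqref{LR}, for every $\delta>0$, w.h.p.\ $\cg_n$ contains a set of at least $(1-\delta)\theta n$ vertices with mutual distances at most $n^\delta$.
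\end{lem}

Put $\delta_0=3^{-d}/4$. A \emph{$b$-core} of a graph on a cube of side $L$ is a $b$-linked set of at least $(1-\delta_0)\theta L^d$ vertices.

\begin{prop}[Finite-size criterion]\label{prop:fsc}
For each $\delta>0$ there are $\varepsilon>0$ and $L_0$ with the following property. Let $L\ge L_0$, $b\ge d\log L$ and $a>0$. Suppose that each of the following events has probability at least $1-\varepsilon$:
\begin{enumerate}[label=(\alph*)]
\item $\cg([0,3L)^d)$ has a $b$-core;
\item $\cg([0,L)^d)$ has a $b$-core $U$ and vertex-disjoint subgraphs $H_j$ with $V(H_j)\subset U$, $X(H_j)\ge1280b$ and $\sum_j(X(H_j)-1280b)\ge a$.
\end{enumerate}
Then $\liminf_n\P\big(X(\cg_n)\ge(1-\delta)an/L^d\big)\ge1-\delta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, part (i)]
Let $Y_n=X(\cc_n)/n$ for real $n\ge1$. By Lemma \ref{lem:upper} and (F1) these variables are uniformly integrable. Set $\Lambda=\limsup_n\E Y_n<\infty$. Together with Lemma \ref{lem:giant}, the same two facts give $X(\cg_n\setminus\cc_n)=o(n)$. Hence $X(\cg_n)=nY_n+o(n)$.

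We show that $Y_n\to\Lambda$ in $L^1$. This is clear if $\Lambda=0$. Otherwise fix $\delta<\min(1,\Lambda/3)$ and take $\varepsilon$ from Proposition \ref{prop:fsc}. By uniform integrability there is an integer $\ell$ such that, for every $m$, the average of $\ell^d$ independent copies of $Y_m$ exceeds $\E Y_m-\delta$ with probability at least $1-\varepsilon/2$. Choose $m$ large with $\E Y_m\ge\Lambda-\delta$. Put $L=\ell m^{1/d}$ and $b=\delta m/1280$.

By Lemmas \ref{lem:giant} and \ref{lem:dist}, the largest components in $[0,L)^d$ and $[0,3L)^d$ are $b$-cores w.h.p.\ as $m\to\infty$. The first of them w.h.p.\ contains the largest components of all $\ell^d$ subcubes of volume $m$. Take as $H_j$ those of the latter with $X(H_j)\ge\delta m$. Then Proposition \ref{prop:fsc} applies with $a=(\Lambda-3\delta)L^d$. Since $\delta$ is arbitrary, $\E(\Lambda-Y_n)_+\to0$. It follows that
\[
\limsup_n\E|Y_n-\Lambda|=\limsup_n\big(\E Y_n-\Lambda+2\E(\Lambda-Y_n)_+\big)=0.
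\]
Markov's inequality and \eqref{eq:early} give $\log\tau_{\cg_n}=X(\cg_n)+o(n)=\Lambda n+o(n)$.

Now let $\Lambda>0$. For the limit law we follow the classical argument, see \cite{MMVY16}. The components other than $\cc_n$ are negligible. W.h.p.\ $X(\cc_n)\ge2\Lambda n/3$, and Lemma \ref{lem:couple} applies with $H=K=\cc_n$ and $b=\Lambda n/36$. Fix a sequence of such graphs. Write $\phi_n(t)=\P(\tau_{\cc_n}>t)$ and $t_n=\e^{\Lambda n/2}=o(\E\tau_{\cc_n})$. For $s,t\ge t_n$,
\[
\phi_n(s+t)\le\phi_n(s)\phi_n(t)\le\phi_n(s+t-t_n)+o(1).
\]
The first inequality is attractiveness. For the second, infection paths on $[0,s]$ and on $[s-t_n,s+t-t_n]$ exist together with probability at least $\phi_n(s)\phi_n(t)$, by Harris' inequality, and coupling on $[s-t_n,s]$ joins them.

The first inequality makes $\tau_{\cc_n}/\E\tau_{\cc_n}$ uniformly integrable. So every subsequential limit has mean one, has no atom at $0$ by \eqref{eq:early}, and is memoryless. It is therefore exponential.
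\end{proof}

\subsection{Proof of Lemma \ref{lem:giant}}

Fix $\rho'\in(\rho_c,\rho)$, and let $\cg_n'\subset\cg_n$ be the graph with parameter $\rho'$. One obtains $\cg_n$ by adding independent edges with parameter $\rho-\rho'$. We shall prove the following.
\begin{quote}
$(*)$ For each $\delta>0$ there is $r$ such that, for large $n$, with probability at least $1-\delta$, the graph $\cg_n'$ has a connected set $S$ whose Euclidean $r$-neighbourhood covers all but a fraction $\delta$ of the box.
\end{quote}
Assume $(*)$. By (F4), at most $C\sqrt\delta\,n$ vertices are farther than $r+1$ from $S$. Discard the components of $\cg_n'$ in which such vertices form a majority, and those of size less than $k$. By (F1), at least $(\theta(\rho')-C\sqrt\delta)n$ vertices remain. The added edges fail to connect a given remaining component to $S$ with probability at most $\exp(-(\rho-\rho')(r+1)^{-\alpha}k/2)$, which is below $\delta^2$ for large $k$.

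By Markov's inequality, $|\cc_n|\ge(\theta(\rho')-C\sqrt\delta)n$ with probability at least $1-C\delta$. With (F2), this gives $|\cc_n|\ge\theta n-o(n)$. By (F1), the two largest components have at most $\theta n+o(n)$ vertices in total. The lemma follows.

\paragraph{Proof of $(*)$ for $d=1$.}
Fix $\rho''\in(\rho_c,\rho')$. There is $\beta>\alpha/2$ such that an interval of large length $m$ contains, with probability at least $1-\exp(-m^c)$, a set of total weight at least $m^\beta$ which is connected at parameter $\rho''$. If $\gamma<2$, take $\beta<\alpha/\gamma$ and a single vertex. If $\alpha<2$, take $\beta<1$ and use \cite[Theorem 3.4]{DW19}: for $\alpha'\in(\alpha,2)$, the largest component has at least $cm$ vertices with probability at least $1-\exp(-cm^{2-\alpha'})$.

Halve $[0,n)$ repeatedly until the lengths lie in $[r/2,r)$, and select such a set in each interval where possible. At parameter $\rho'$, the set of an interval of length $m$ is connected to that of its parent, except with probability $\exp(-cm^{2\beta-\alpha})$. These errors are summable over the scales. For large $r$, each terminal interval thus has a set connected to that of $[0,n)$ with probability at least $1-\delta^2$. Markov's inequality gives $(*)$.

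\paragraph{Proof of $(*)$ for $d\ge2$.}
All edges now have parameter $\rho'$. By (F3) there is $t<1$ for which the model with intensity $t\nu$ percolates.

\begin{lem}\label{lem:hub}
For each $\varepsilon>0$ there are $w_0$ and $N_0$ such that the following holds at intensity $t\nu$. Call a vertex a \emph{hub} if its weight is at least $w_0$, and add a hub $o$ at the origin. If $\|z\|=N\ge N_0$, then with probability at least $1-\varepsilon$, the vertex $o$ is connected inside $B(0,2N)$ to a hub in $B(z,N/8)$.
\end{lem}

\begin{proof}
We may take $W_o=w_0$. The shell $\Sigma=\{N<\|y\|<17N/16\}$ is covered by $J=J(d)$ balls $B(z_i,N/8)$ with $\|z_i\|=N$. An infinite component exists a.s., and $o$ is adjacent to it with probability tending to $1$ as $w_0\to\infty$. Choose $w_0$ with $\P(o\not\leftrightarrow\infty)<\varepsilon^J$.

Let $\mathcal F_N$ be generated by the graph inside $B(0,N)$, and let $A_N$ be the component of $o$ in that graph. Put
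\[
f(s)=\E[1-\e^{-\rho'Ws}],\qquad\psi(y)=\sum_{x\in A_N}W_x\|x-y\|^{-\alpha},
\]
and let $I_N$ and $I_N'$ be the integrals of $f(\psi(y))$ over $\{\|y\|>N\}$ and over $\Sigma$. Given $\mathcal F_N$, the number of outside neighbours of $A_N$ is Poisson with mean $tI_N$. So $\e^{-tI_N}\le\P(o\not\leftrightarrow\infty\mid\mathcal F_N)$. By martingale convergence, $I_N\to\infty$ in probability on $\{o\leftrightarrow\infty\}$.

Let $s=N^{-\alpha}\sum_{x\in A_N}W_x$. On $\Sigma$ we have $\psi\ge3^{-\alpha}s$, so $I'_N\ge cN^df(s)$ by concavity. Beyond $\Sigma$ we have $\psi(y)\le s(17N/\|y\|)^\alpha$, so
\[
I_N-I_N'\le CN^d\int_1^\infty f(su^{-\alpha})u^{d-1}\,du.
\]
On $(0,1]$, $f(s)$ is of order $s^{\min(1,\tau-1)}$, with an extra factor $\log(\e/s)$ if $\tau=2$. Since $\alpha\min(1,\tau-1)>d$, the integral is at most $Cf(s)$ when $s\le1$. When $s>1$ we have $I_N'\ge cN^d$. In both cases $I_N'\ge c\min(I_N,N^d)$.

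The number of hubs in $\Sigma$ adjacent to $A_N$ is conditionally Poisson with mean at least $tw_0^{1-\tau}I_N'$. For large $N$, it is therefore zero with probability less than $\varepsilon^J$. The events in the statement for $z_1,\dots,z_J$ are increasing, and their probability depends only on $N$, by rotation invariance. By FKG, each fails with probability at most $\varepsilon$.
\end{proof}

Take $N\ge2N_0$ and $\eta=\min(t,9^{-d}(1-t))$. Call $v\in\Z^d$ a site if $B(Nv,4N)$ lies in the box. The vertex set contains independent Poisson processes $\cx_*$, of intensity $t\nu$ on the box, and $\cx_v$, of intensity $\eta\nu$ on $B(Nv,4N)$, one for each site. A \emph{target} for $v$ is a hub in $B(Nv,N/4)$.

We grow a connected set $S$. Pick a uniform site $v_0$, and declare it open if $\cx_{v_0}$ contains a target for $v_0$. In that case, let $S$ consist of one such target and the components of $\cx_*$ adjacent to it. Then repeatedly examine a new site $v$ adjacent to an open site. Add to $S$ its neighbours in $\cx_v$, and then the components of $\cx_*$ adjacent to those. Declare $v$ open if $S$ now contains a target for $v$.

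Condition on the exploration before $v$ is examined. Let $\varphi_S(y)$ be the probability that a weighted point $y$ has a neighbour in $S$. The undiscovered part of $\cx_*$ is Poisson with intensity $t(1-\varphi_S)\nu$, and its edges are unexplored. In the graph it induces on $B(Nv,4N)$, let $Z$ be the union of the components containing a target. Let $\chi(y)=1$ if $y$ is a target, and $\chi(y)=\varphi_Z(y)$ otherwise. Put $I=\int_{B(Nv,4N)}\varphi_S\chi\,d\nu$. Then $v$ fails to be open with probability at most $\E\e^{-\eta I}$.

Compare this with a fresh process of intensity $t\nu$ on $B(Nv,4N)$. Its points with no neighbour in $S$ have the law just described. With probability $\E\e^{-tI}$, none of its other points is a target or is adjacent to $Z$, and then no path leads from $S$ to a fresh target. But $S$ contains a hub at distance between $3N/4$ and $5N/4$ from $Nv$. Lemma \ref{lem:hub} thus gives $\E\e^{-tI}\le\varepsilon$. By Jensen's inequality, $\E\e^{-\eta I}\le\varepsilon^{\eta/t}$.

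For large $N$, the same failure bound holds for $v_0$. The set of open sites therefore dominates the cluster of $v_0$ in independent site percolation with parameter $1-\varepsilon^{\eta/t}$. For small $\varepsilon$, (F6) gives $(*)$ with $r=dN$. \qed

\subsection{A tree of good cubes}

Tile $\R^d$ by cubes $Q$ of side $L\ge2$, and let $Q^+$ be the concentric cube of side $3L$. Given $q\in(0,1]$, call a vertex light if its weight is below $(L^d/q)^{1/(\tau-1)}$. Then $Q^+$ contains at most $3^d$ heavy vertices on average.

Suppose that each cube $Q$ is declared good or bad according to the light graph in $Q^+$. We require that the light points of a good cube are regular. We also require that a good cube comes with a set $U(Q)\subset Q$ of at least $\theta L^d/2$ light vertices, determined by the same data. A \emph{bridge} between good cubes $Q,Q'$ is a path of at most three edges from $U(Q)$ to $U(Q')$, with all its vertices in $Q\cup Q'$.

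\begin{lem}\label{lem:tree}
Let $\delta,\zeta>0$. There are $q$, $\varepsilon$ and $\Delta$, independent of $L$, such that the following holds if each cube is good with probability at least $1-\varepsilon$. For large $N$, with probability at least $1-\delta$, there is a tree $\ct$ with degrees at most $\Delta$ on at least $(1-\delta)N^d$ good cubes $Q$ with $Q^+\subset[0,NL)^d$, in which adjacent cubes share a face or have a bridge. Under \eqref{LR}, $\ct$ can be taken to have diameter at most $N^\zeta$.
\end{lem}

\begin{proof}
If \eqref{LR} fails, then $d\ge2$ and the statement follows from (F6). So assume \eqref{LR}. Fix an integer $M$ with $M^\zeta>3$. Choose $\eta\in(0,d/2)$ with $3\eta\le2d-\alpha$ if $\alpha<2d$, and with $(2\alpha/\gamma)(1-2\eta/d)\ge\alpha+\eta$ otherwise. For a large integer $\ell_*$, put $q=\ell_*^{2\eta-d}$ and $\varepsilon=(M\ell_*)^{-d-1}$. Choose $m$ with $\ell_0:=\lfloor NM^{-m}\rfloor\in[\ell_*,M\ell_*)$, and put $\ell_k=\ell_0M^k$. For $0\le k\le m$, tile $[0,\ell_mL)^d$ by $k$-blocks of side $\ell_kL$.

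We assign a possibly empty tree to each block. For a $0$-block, consider the $(\ell_0-2)^d$ cubes $Q$ with $Q^+$ inside it. If they are all good, take a spanning tree of this grid. Otherwise take the empty tree.

For a $(k+1)$-block, discard the trees of its $k$-blocks that have fewer than $\ell_k^{d-\eta}$ cubes. Call a cube \emph{free} if no bridge from an earlier level ends in it. A tree built from $j$ trees of $0$-blocks has $j-1$ bridges, so at least half of its cubes are free. Try to join the first remaining tree to each of the others by one bridge between free cubes. If an attempt fails, take the empty tree.

Given the earlier levels, each attempt fails with probability at most $3\exp(-c\ell_k^\eta)$, where $c$ does not depend on $L$ or $\ell_*$. If $\alpha<2d$, we use direct edges between light vertices of different $k$-blocks, which have not been inspected. There is no suitable edge with probability at most
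\[
\exp\big(-\rho(\theta L^d\ell_k^{d-\eta}/4)^2(\sqrt d\,\ell_{k+1}L)^{-\alpha}\big)\le\exp(-c\ell_k^\eta).
\]
Otherwise $\gamma<2$, and we use vertices with weight in $[w_k,w_{k+1})$, where $w_k^{\tau-1}=L^d\ell_k^{d-2\eta}$. They are heavy and have not been inspected. Consider those that lie in a free cube $Q$ of a given tree and are adjacent to $U(Q)$. By regularity, their number is Poisson with mean at least $c\ell_k^\eta$. Pick one for each of the two trees. These two vertices are non-adjacent with probability at most $\exp(-\rho w_k^2(\sqrt d\,\ell_{k+1}L)^{-\alpha})\le\exp(-c\ell_k^\eta)$.

Let $\ct$ be the tree of the $m$-block. The expected fraction of the $N^d$ cubes that it misses is at most
\[
\frac{3d}{\ell_*}+\varepsilon\ell_0^d+\sum_{k\ge0}\big(\ell_k^{-\eta}+3M^d\exp(-c\ell_k^\eta)\big).
\]
This is below $\delta^2$ for large $\ell_*$, and we apply Markov's inequality. Each cube receives bridges at one level only, so degrees are at most $2d+M^d$. The diameters satisfy $D_{k+1}\le3D_k+2$. Hence $D_m\le3^m\ell_0^d\le N^\zeta$ for large $N$.
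\end{proof}

\subsection{Proof of Lemma \ref{lem:dist}}\label{sub:dist}

Fix $\delta_1\in(0,1/2)$. Call $Q$ \emph{standard} if the following three conditions hold. Its light points are regular. The largest component $U(Q)$ of its light graph has at least $(1-\delta_1)\theta L^d$ vertices. The light graph in $Q^+$ has at most $2(3L)^d$ vertices and only one component of size at least $\theta L^d/2$.

By Lemma \ref{lem:giant}, (F4) and (F5), a cube is standard w.h.p.\ as $L\to\infty$. If two standard cubes $Q,Q'$ share a face, then $U(Q)\cup U(Q')$ has diameter at most $2(3L)^d$ in the light graph in $Q^+$.

Fix $L$ large and take the standard cubes as the good ones. Let $U$ be the union of the sets $U(Q)$ over $\ct$ if \eqref{LR} holds, and over the set $\ca$ of (F6) otherwise. For large $n$, with probability at least $1-\delta_1$, we have $|U|\ge(1-3\delta_1)\theta n$. Distances within $U$ are then at most $D$, where $D=O(n^{\zeta/d})$ in the first case and $D=O(n^{1/d})$, with $d\ge2$, in the second. Since $\delta_1$ and $\zeta$ are arbitrary, the second assertion follows.

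A geodesic in $\cc_n$ contains at most $D+1$ vertices of $U$. By Lemma \ref{lem:giant} it contains at most $3\delta_1n+o(n)$ other vertices. This proves the first assertion. \qed

\subsection{Proof of Proposition \ref{prop:fsc}}

Apply Lemma \ref{lem:tree} with $\delta/2$ and $\zeta=1$. Call $Q$ good if:
\begin{itemize}
\item its light graph has regular points and satisfies (b), with core $U(Q)$;
\item the light graph in $Q^+$ has a $b$-core $U^+(Q)$ and at most $2(3L)^d$ vertices;
\item that graph has only one component of size at least $\theta L^d/2$, and this component has at most $(1+\delta_0)\theta(3L)^d$ vertices.
\end{itemize}
By (F5) and Lemma \ref{lem:giant}, a cube is bad with probability at most $3\e^{3^d}\varepsilon$ when $L\ge L_0$. For small $\varepsilon$ we therefore obtain a tree $\ct$, with $N=\lfloor n^{1/d}/L\rfloor$.

The core $U^+(Q)$ misses at most $2\delta_0\theta(3L)^d=\theta L^d/2$ vertices of the large component. So it meets $U(Q')$ for every good $Q'\subset Q^+$. The vertex set of a bridge is $b$-linked for large $L_0$. Thus, whenever $Q$ and $Q'$ are adjacent in $\ct$, some $b$-linked set meets both $U(Q)$ and $U(Q')$.

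The vertices of any tree can be ordered so that consecutive ones are at distance at most $3$: in a depth-first traversal, list vertices of even depth at their first visit and the others at their last. List the subgraphs from (b) cube by cube in this order, as $H_1,\dots,H_m$. The path in $\ct$ from the cube of $H_i$ to that of $H_{i+1}$ has at most four cubes $Q$. Let $K_i$ be the union of the light graphs in the corresponding $Q^+$ and of the bridges along this path.

The vertices of $H_i\cup H_{i+1}$ lie in a chain of at most seven $b$-linked sets, in which consecutive sets intersect. By three rounds of \eqref{eq:union}, they form a $64b$-linked set in $K_i$. Each $K_i$ has $O(L^d)$ vertices. It meets $K_j$ for $O(L^d)$ indices $j$, because $\ct$ has bounded degrees and each cube holds at most $2L^d$ of the $H_i$. Both bounds are below $\e^{64b}$ for large $L_0$. Proposition \ref{prop:glue}, with $64b$ in place of $b$, gives $X(\cg_n)\ge(1-\delta/2)N^da$. \qed

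\section{Proof of Theorem \ref{main}, part (ii): positivity of the rate}\label{sec:ii}

The largest degree in a cube of side $R$ is of order $R^{d/\gamma}$. We need cores whose cost is of smaller order.

\begin{lem}\label{lem:cheap}
Assume that $\alpha<2d$ or $\gamma\le\max(2,d)$. For each $\delta>0$, w.h.p.\ as $R\to\infty$, the graph $\cg([0,R)^d)$ has a $\delta R^{d/\gamma}$-core.
\end{lem}

\begin{proof}
Under \eqref{LR} this follows from Lemma \ref{lem:dist} and \eqref{eq:path}. Otherwise $d\ge2$ and $\gamma\le d$, and it suffices to find a $\delta R$-core. Graph distances alone are not enough when $\gamma=d$, so we use smaller stars as relays.

Use the standard cubes of Section \ref{sub:dist}, with $q=1$, $\delta_1=\delta_0/4$ and a fixed large $L$. By (F4) and (F6), w.h.p.\ the light points of $[0,R)^d$ are regular and contain a set $U$ with $|U|\ge(1-3\delta_1)\theta R^d$ and the following property. Any two vertices of $U$ are joined by a light path of length at most $C_1R$ such that, for each $x$ on the path and each $r\in[R^{1/6},R^{1/3}]$, the Euclidean $1$-neighbourhood of $\mathcal B(x,r)$ has volume at least $r^d/C_1$ in the box. Here $\mathcal B(x,r)$ is the ball for the distance of the light graph. Condition on such a light graph.

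\emph{Relays.} For $r\in[R^{1/5},R]$, an \emph{$r$-relay} is a vertex with weight in $[r^{\alpha/d},(2r)^{\alpha/d})$ and at least $c_1r$ light neighbours. Vertices of such weight are heavy, and have intensity $(1-2^{-\gamma})r^{-\gamma}\ge r^{-d}/2$. Each is joined to any given point within distance $r^{1/d}$ with probability at least $1-\e^{-\rho}$. By regularity, for a small constant $c_1$, each is a relay with probability $1-o(1)$, uniformly in its position.

In particular, w.h.p.\ some $R^{2/3}$-relay $z$ has a neighbour $z'\in U$. Fix $z$ and $z'$, and for each $u\in U$ fix a path $\pi_u$ from $u$ to $z'$ as above. This reveals nothing about $r$-relays with $r\le R^{1/3}$.

Put $c_2=c_*c_1/(2\kappa)$ and let $0<\varepsilon<\min(1,c_2/4)$. Call $x\in\pi_u$ \emph{assisted} if some $r$-relay is adjacent to $\mathcal B(x,\varepsilon r)$, where $r\in[R^{1/5},R^{1/3}]$ is a power of $2$. The numbers of such relays for different $r$ are independent Poisson variables, with means at least $c\varepsilon^d$. So $x$ is unassisted with probability at most $\exp(-c\varepsilon^d\log R)=o(1)$. By Markov's inequality, w.h.p.\ there is $U'\subset U$ with $|U'|\ge(1-\delta_0)\theta R^d$ such that $\pi_u$ has at most $\varepsilon R$ unassisted vertices for every $u\in U'$.

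\emph{Transport.} We move the infection along $\pi_u$, for $u\in U'$. From an unassisted vertex, it advances one step in unit time with probability at least $\e^{-\kappa}$. From an assisted vertex, it first reaches the $r$-relay, by \eqref{eq:path}. It then reaches the vertex $\lceil c_2r\rceil$ steps further along $\pi_u$, or $z'$ if that comes first, by Lemma \ref{lem:star}(c) with $k=\lceil c_1r\rceil$. This move has probability at least $\e^{-\kappa(\varepsilon r+1)}k^{-4}\ge\e^{-2\kappa\varepsilon r}$ and takes time at most $\exp(CR^{1/3})$.

The values of $c_2r$ used along the way sum to at most $2C_1R$. By the strong Markov property and monotonicity, $z$ is infected by time $T=\lfloor\exp(R^{2/5})\rfloor$ with probability at least $\e^{-C_2\varepsilon R}$, where $C_2$ does not depend on $\varepsilon$. It then stays infected until the next integer time with probability at least $1/\e$. So there is $s(u)\le T$ with $g_{s(u)}(u,z)\ge\e^{-2C_2\varepsilon R}$.

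Finally, apply Lemma \ref{lem:star}(b) at $z$ with $k=\lceil\sqrt R\rceil$. For all $u,v\in U'$,
\[
g_{2T}(u,v)\ge g_{s(u)}(u,z)\,g_{2T-s(u)-s(v)}(z,z)\,g_{s(v)}(z,v)\ge\e^{-5C_2\varepsilon R}.
\]
For $\varepsilon\le\delta/(5C_2)$ and large $R$, the set $U'$ is a $\delta R$-core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (ii)]
Take $\varepsilon$ from Proposition \ref{prop:fsc} with $\delta=1/2$. Let $B\ge1$ be a constant, and define $r$ by $r^d=(L^d/B)^{1/\gamma}$. In $[0,L)^d$, call a vertex heavy if its weight is at least $r^\alpha$. There are $B$ heavy vertices on average. Put $k=\lceil c_1r^d\rceil$, with $c_1$ a small constant, and $b=c_*k/5120$. Note that $b$ is of order $L^{d/\gamma}$.

By Lemma \ref{lem:cheap} and (F5), w.h.p.\ as $L\to\infty$, the light graph has regular points and a $b$-core $U$. Consider a heavy vertex within distance $1$ of $U$. It is adjacent to $U$ with probability at least $1-\e^{-\rho}$, and it has at least $k$ light neighbours with probability $1-o(1)$. By regularity, the number of heavy vertices with both properties is Poisson with mean at least $cB$, where $c$ does not depend on $B$. Fix $B$ with $\e^{-cB}<\varepsilon/2$.

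For large $L$, with probability at least $1-\varepsilon$, we thus find a $b$-core $U$ and a star $H$ with $k$ leaves that meets $U$. By \eqref{eq:union}, $U\cup V(H)$ is a $4b$-core. By Lemma \ref{lem:star}(a), $X(H)-1280\cdot4b\ge2c_*k$. This is condition (b) of Proposition \ref{prop:fsc}, with $4b$ in place of $b$ and $a=2c_*k$. Condition (a) follows from Lemma \ref{lem:cheap}. Since $X(\cg_n)/n\to\Lambda$ in probability, we conclude that $\Lambda\ge c_*k/L^d>0$.
\end{proof}

\section{Proof of Theorem \ref{main}, part (iii): a phase transition for the rate}\label{sec:iii}

Here $d\ge2$, $\alpha>2d$ and $\gamma>d$. By (F6), for a fixed large $L$, the box w.h.p.\ contains a connected set of at least $cn$ standard cubes $Q$, together with the cubes $Q^+$. The union of the large light components in these $Q^+$ is connected, has bounded degrees, and has at least $cn$ vertices. For $\lambda>\lambda_c(\Z)$, the mean extinction time on such a graph is at least exponential in its size \cite{MMVY16}. Hence $\Lambda(\lambda)>0$.

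For small $\lambda$ we use the following bound.

\begin{prop}\label{prop:degrees}
There are a constant $C_0$ and random variables $r_n=o(n)$ such that every connected vertex set $A$ of $\cg_n$ satisfies $\sum_{x\in A}\deg(x)\le C_0|A|+r_n$.
\end{prop}

A subtree with $k$ vertices containing $v$ can be encoded by exploring it from $v$ and recording, for each edge at each vertex reached, whether that edge belongs to the subtree. By Proposition \ref{prop:degrees} there are at most $2^{C_0k+r_n}$ such subtrees. For $\lambda<2^{-C_0}$, Lemma \ref{lem:upper} gives $X(\cg_n)=o(n)$, that is, $\Lambda(\lambda)=0$. It remains to prove the proposition.

A \emph{$j$-cube} is a cube $2^j(v+[0,1)^d)$ with $j\ge0$ and $v\in\Z^d$. An edge has \emph{scale} $j\ge1$ if its length lies in $[2^j,2^{j+1})$, and scale $0$ if it is shorter than $2$. For a $j$-cube $Q$, let $M(Q)$ count the edges of $\cg$ of scale $j$ with an endpoint in $Q$, and set
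\[
Y(Q)=M(Q)^{1-1/d}+2^{-j}M(Q).
\]
These variables depend only on $\cg(Q')$, where $Q'$ is the concentric cube of side $5\cdot2^j$.

\begin{lem}\label{lem:moment}
There is $p>d$ such that $\|Y(Q)\|_p\le C2^{-cj}$ for all $j$ and all $j$-cubes $Q$.
\end{lem}

\begin{proof}
Write $V=2^{jd}$ and $M=M(Q)$. Fix $s\in(d-1,\gamma-1)$, and then $a\in(2,\min(\alpha/d,\gamma))$ with $as<2(\gamma-1)$. Let $Z_x=\min(W_x^{d/\alpha},V)^a$. For a pair at scale $j$,
\[
p_{x,y}\le C\min\big(1,(W_xW_y)^{d/\alpha}/V\big)^a\le CV^{-a}Z_xZ_y .
\]
The conditional mean of $M$ given the weighted vertices is thus at most $\mu=CV^{-a}\sum_{x\ne y\in Q'}Z_xZ_y$.

Since $W^{d/\alpha}$ has tail exponent $\gamma$, we have $\E Z\le C$ and $\E Z^s\le C(1+V^{as-\gamma})\log(2V)$. Rosenthal's inequality for $S=\sum_{x\in Q'}Z_x$ gives $\E S^s\le C(V^s+V\E Z^s)$. Colour the points with two colours by fair coins. The two partial sums $S_1,S_2$ are independent, and the average of $4S_1S_2$ over the colourings is $\sum_{x\ne y}Z_xZ_y$. By Jensen's inequality,
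\[
\E\mu^s\le CV^{-as}(\E S^s)^2\le C\big(V^{-(a-2)s}+V^{as-2(\gamma-1)}\big)\log^2(2V)\le CV^{-c}.
\]
Edges are conditionally independent, so $\E M^s\le C(\E\mu+\E\mu^s)\le CV^{-c}$.

Let $m$ be the size of a largest matching among the edges counted by $M$, and let $N$ be the number of vertices in $Q'$. Then $M\le2mN$, whence
\[
Y(Q)\le M^{1-1/d}\big(1+(2mN/V)^{1/d}\big).
\]
The multivariate Mecke formula gives $\P(m\ge k)\le(\E M)^k/k!$. So each moment of the second factor is bounded uniformly in $j$. By H\"older's inequality, any $p\in(d,sd/(d-1))$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degrees}]
An \emph{animal} is a face-connected family of cubes of equal size. For a nonempty vertex set $A$ of $\cg_n$, let $\ell(A)$ be the least size of an animal of $0$-cubes covering $A$. Put
\[
\Sigma_i(A)=\sum_{j\ge i}\ \sum_{j\text{-cubes }Q\text{ meeting }A}2^jY(Q),
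\]
where $j$ is restricted to $2^j\le\sqrt d\,n^{1/d}$, since $\cg_n$ has no edges of higher scale. We first show that, uniformly in $i$ and $A$,
\begin{equation}\label{eq:animal}
\Sigma_i(A)\le C2^{-ci}\ell(A)+o(n).
\end{equation}

We use Martin's theorem \cite{Mar02}. It states that for i.i.d.\ weights $Y\ge0$ on $\Z^d$, $d\ge2$, with $I=\int_0^\infty\P(Y>y)^{1/d}dy<\infty$, the largest weight of an animal of size $k$ containing the origin, divided by $k$, converges a.s.\ to a constant at most $C(d)I$. For $j$-cubes, Lemma \ref{lem:moment} gives $I\le C2^{-cj}$. The $j$-cubes split into $5^d$ classes within which the $Y(Q)$ are independent. We apply the theorem to each class, completed by independent copies.

The $j$-cubes meeting $A$ lie in an animal of $j$-cubes that contains the origin and has size between $n^{1/d}$ and $C(2^{-j}\ell(A)+n^{1/d})$. Hence, for each fixed $j$, a.s.\ for large $n$, scale $j$ contributes at most $C2^{-cj}\ell(A)+C2^jn^{1/d}$, for every $A$. For scales $j>J$, sum over all cubes meeting the box. This sum has mean at most $Cn\sum_{j>J}2^{j(1-d)}\le C2^{-J}n$. Since $J$ is arbitrary, \eqref{eq:animal} follows.

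Now let $A$ be connected, let $i\ge1$, and take a spanning tree of $A$. Draw its edges of scale less than $i$ as segments. Assign each of its edges of scale $j\ge i$ to a $j$-cube containing one of the endpoints. The edges assigned to $Q$ have at most $2M(Q)$ endpoints, all in $Q'$. These can be joined by a curve of length at most $C2^jM(Q)^{1-1/d}$ \cite{Few55}. The union of all these segments and curves is connected and contains $A$. Therefore
\[
\ell(A)\le C2^i|A|+C\Sigma_i(A).
\]
Inserting \eqref{eq:animal} with a large fixed $i$ gives $\ell(A)\le C|A|+o(n)$. Finally $\sum_{x\in A}\deg(x)\le2\Sigma_0(A)$, and \eqref{eq:animal} with $i=0$ completes the proof.
\end{proof}

\end{document}
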